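\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Cd}{\mathfrak{C}_d}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
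\newcommand{\one}{\mathbf{1}}
\newcommand{\trn}{^\intercal}

\title{A \v{C}encov Theorem for Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolfer and Watanabe identified the congruent embeddings of irreducible stochastic matrices and showed that they preserve the Fisher metric and the exponential and mixture connections. We determine all the tensor fields and affine connections that these embeddings preserve. The Fisher metric is the only invariant metric, up to scale. In every degree, the invariant tensor fields are the limits of linear combinations of moments of tree-indexed chains. In contrast with the classical theory, the invariant connections form an infinite-dimensional family, parametrized by one real number and three holomorphic functions on the unit disc. Within this family, invariance under time reversal singles out the $\alpha$-connections, and dual flatness singles out the exponential and mixture connections.
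\end{abstract}

\section{Introduction}

The Fisher information rate of a smooth family $P_\theta$ of irreducible stochastic matrices, with stationary distributions $\pi_\theta$, is
\[
\fg_{ij}(\theta)=\sum_{x,x'}\pi_\theta(x)P_\theta(x,x')\,\partial_i\log P_\theta(x,x')\,\partial_j\log P_\theta(x,x').
\]
For independent and identically distributed (iid) observations, \v{C}encov \cite{Cencov} gave an axiomatic reason to use this quantity. Congruent Markov morphisms preserve the Fisher metric and the $\alpha$-connections, and they preserve no other connection and, up to scale, no other metric.

Wolfer and Watanabe \cite{WW} carried the first half of this theory over to Markov chains. They introduced Markov embeddings, characterized them as the linear, positivity-preserving right inverses of lumping \cite[Theorem~4.1]{WW}, and proved that they preserve $\fg$ and the dual connections $\nabla^{(e)},\nabla^{(m)}$ \cite[Lemma~4.1]{WW}. The second half, uniqueness, raises three questions.
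\begin{enumerate}
\item[(Q1)] Is $\fg$ the only metric preserved by Markov embeddings?
\item[(Q2)] Which tensor fields and connections are preserved?
\item[(Q3)] What distinguishes the $\alpha$-connections, and the pair $(\nabla^{(e)},\nabla^{(m)})$, among them?
\end{enumerate}
We answer all three. The classical argument refines a distribution into a uniform one and then permutes the outcomes. It does not transfer directly, because permuting the successors of a state changes the future of the chain and is therefore not a symmetry. Indeed, the classical answer to (Q2) is false for Markov chains.

\subsection{Related work}

Campbell \cite{Campbell} extended \v{C}encov's theorem to positive measures. Schwachh\"ofer, Ay, Jost and L\^e \cite{SAJL} treated tensors of every degree, and showed that the invariant ones are generated by the moments of the scores. Our Theorems~\ref{thm:tree} and~\ref{thm:rev} are Markovian counterparts of their result.

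Invariant metrics for conditional distributions were studied by Lebanon \cite{Lebanon} and by Mont\'ufar, Rauh and Ay \cite{MRA}. There a stochastic matrix is a channel, whose inputs and outputs are refined separately. No metric is invariant under all the conditional embeddings of \cite{MRA}, and metrics weighted by an input distribution are obtained by supplying that distribution as extra data. In our setting, the weight $\pi$ is forced by the axioms.

The dually flat geometry of irreducible stochastic matrices is due to Nagaoka \cite{Nagaoka}. The closest earlier work is \cite{WW}; its sequel \cite{WW2} decides when lumpable matrices form an exponential family. We know of no earlier uniqueness theorem for Markov embeddings.

Our proofs borrow several ideas. Splitting states into equally likely pieces, and passing to irrational probabilities by continuity, comes from \cite{Cencov,Campbell}; it is applied to chains in \cite[Corollary~4.2]{WW}. The indexing of invariants by set partitions is as in \cite{SAJL}. The hypothesis of Lemma~\ref{lem:avg} is an intertwining relation in the spirit of Rogers and Pitman \cite{RP}. Lemma~\ref{lem:delay} starts from the usual martingale decomposition, and obtains holomorphy from continuity at a Jordan block, a device familiar from noncommutative function theory \cite{KVV}.

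\section{Summary of the main contributions}

A tangent vector at $P$ is identified with its score $f=\frac{d}{dt}\log P_t$, a function on the edges of the graph of $P$. We write $f[t]=f(X_{t-1},X_t)$, where $(X_t)$ is the stationary chain. A tensor field or connection is given on every strongly connected graph, and is only assumed to be continuous.

\subsection{Contribution 1: Uniqueness of the Fisher metric}

Every invariant $2$-tensor field is a constant multiple of $\fg$ (Theorem~\ref{thm:low}). Conversely, the Markov embeddings are the only $C^1$ right inverses of lumping that are isometric for an invariant metric (Corollary~\ref{cor:inverse}). The embeddings and the metric thus determine each other. Uniqueness fails if only matrices with full support are admitted (Example~\ref{ex:full}).

\subsection{Contribution 2: All invariant tensors and connections}

A tensor field of any degree is invariant if and only if it is a limit of linear combinations of moments of the chain indexed by finite trees (Theorem~\ref{thm:tree}). In degree three, the invariant tensors are exactly
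\[
a\,\E[fgh]+L_{\phi_1}(f;g,h)+L_{\phi_2}(g;h,f)+L_{\phi_3}(h;f,g),
\]
where $a\in\R$, each $\phi_i$ is a real power series converging in the open unit disc, and
\begin{equation}\label{eq:L}
L_\phi(f;g,h)=\sum_{k\ge0}b_k\,\E\big[f[0]\,g[k+1]\,h[k+1]\big]\qquad\text{for }\phi(\lambda)=\sum_{k\ge0}b_k\lambda^k .
\end{equation}
This parametrizes all invariant connections (Theorem~\ref{thm:conn}).

\subsection{Contribution 3: Two ways to recover the classical answer}

The tensors that are also invariant under time reversal are the linear combinations of products of cumulant rates (Theorem~\ref{thm:rev}), and the corresponding connections are the $\alpha$-connections. Without any assumption on time reversal, the only invariant dually flat pair of connections is $\{\nabla^{(e)},\nabla^{(m)}\}$ (Theorem~\ref{thm:flat}).

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tensors} classifies invariant tensor fields, and Section~\ref{sec:conn} treats connections. The longer proofs are collected in Section~\ref{sec:proofs}.

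\section{Notation and preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\U_N$ for the set of $N$th roots of unity. Functions on finite sets carry the supremum norm, and multilinear forms the associated operator norm. Forms are extended to complex arguments by complex multilinearity.

\subsection{Irreducible Markov chains}

A \emph{chain} is an irreducible stochastic matrix $P$ on a finite set. The chains supported on a strongly connected digraph $(\calX,\calD)$ form a manifold $\calW(\calX,\calD)$. We write $\pi$ for the stationary distribution, $Q(x,x')=\pi(x)P(x,x')$ for the edge measure, and $(X_t)_{t\in\Z}$ for the stationary process, which we also call a chain. It is \emph{memoryless} if the $X_t$ are iid.

An \emph{edge function} is a function $u$ on $\calD$. We put $u[t]=u(X_{t-1},X_t)$ and identify $u$ with $u[1]$. A \emph{state function} $v$ on $\calX$ is identified with the edge function $v(X_1)$. Define
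\[
\sP u(x)=\sum_{x'}P(x,x')u(x,x'),\qquad \sD u(x,x')=u(x,x')-\sP u(x).
\]
Thus $\sP u$ is a state function, and $(\sP^ku)[1]=\E[u[k+1]\mid X_0,X_1]$. The scores at $P$ are the edge functions with $\sP f=0$, and $\sD$ is the orthogonal projection onto them in $L^2(Q)$.

If $P$ has period $d$, a \emph{phase} is a map $c\colon\calX\to\Z/d\Z$ that increases by one along each edge. Each phase class has stationary mass $1/d$. Let $\Pi u=\E[u[1]\mid c(X_1)]$. This projection commutes with $\sP$, and functions of the phase are orthogonal to scores. Doeblin's bound, applied to $P^d$ on each phase class, shows that for every compact subset of $\calW(\calX,\calD)$ there are $C_0<\infty$ and $\varrho<1$ such that, on this subset,
\begin{equation}\label{eq:decay}
\|\sP^k(u-\Pi u)\|\le C_0\varrho^k\|u\| .
\end{equation}

\subsection{Information geometry of stochastic matrices}

Let $\calN$ be the space of edge functions spanned by the constants and the \emph{coboundaries} $v(x')-v(x)$. By solving the Poisson equation, one writes each edge function uniquely as a score plus an element of $\calN$. The Fisher metric is $\fg(f,g)=\E[fg]$. The e- and m-connections have Christoffel symbols of the first kind
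\[
\Gamma^{(e)}_{ij,k}=\sum_{\calD}\partial_i\partial_j\log P\;\partial_kQ,\qquad
\Gamma^{(m)}_{ij,k}=\sum_{\calD}\partial_i\partial_jQ\;\partial_k\log P .
\]
By \cite{Nagaoka}, they are dual with respect to $\fg$ and flat, meaning free of torsion and curvature. Their affine coordinates are respectively $\log P$ modulo $\calN$, and $Q$. We put $\nabla^{(\alpha)}=\frac{1+\alpha}2\nabla^{(e)}+\frac{1-\alpha}2\nabla^{(m)}$, so that $\nabla^{(0)}$ is the Levi-Civita connection.

\subsection{Lumping and Markov embeddings}

A \emph{lumping} of a chain $P'$ on $\calY$ onto a chain $P$ on $\calX$ is a map $\kappa\colon\calY\to\calX$ such that
\[
\sum_{y'\in\kappa^{-1}(x')}P'(y,y')=P(\kappa(y),x')\qquad\text{for all }y,x'.
\]
We then write $P=\kappa_\star P'$ and call $P'$ an \emph{extension} of $P$. Functions of $P$ are regarded as functions of $P'$ by composing with $\kappa$. This commutes with $\E$, $\sP$ and $\sD$. A bijective lumping of a chain onto itself is an \emph{automorphism}.

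A \emph{Markov embedding} \cite[Definition~4.2]{WW} is a map $\calW(\calX,\calD)\to\calW(\calY,\calE)$ of the form
\[
\Lambda_\star P(y,y')=P(\kappa(y),\kappa(y'))\,\Lambda(y,y').
\]
Here $\kappa$ maps $\calE$ onto $\calD$, the matrix $\Lambda$ is positive on $\calE$ and zero elsewhere, and $\Lambda(y,\cdot)$ has mass one on $\kappa^{-1}(x')$ whenever $(\kappa(y),x')\in\calD$. The chain $\Lambda_\star P$ is an extension of $P$. Conversely, each extension $P'$ arises in this way, with $\Lambda(y,y')=P'(y,y')/P(\kappa(y),\kappa(y'))$. The differential of $\Lambda_\star$ composes scores with $\kappa$.

\begin{definition}
An $n$-tensor field $T$ is a continuous covariant $n$-tensor field on each $\calW(\calX,\calD)$. It is \emph{invariant} if it is preserved by all Markov embeddings. Equivalently, $T_{P'}(f_1,\dots,f_n)=T_P(f_1,\dots,f_n)$ for every extension $P'$ of $P$ and all scores $f_i$ at $P$. A family of affine connections with continuous Christoffel symbols is \emph{invariant} if Markov embeddings preserve the symbols $\Gamma_{ij,k}=\fg(\nabla_{\partial_i}\partial_j,\partial_k)$.
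\end{definition}

By \cite[Lemma~4.1]{WW}, $\fg$, $\nabla^{(e)}$ and $\nabla^{(m)}$ are invariant. We shall use two kinds of extension, both irreducible and with the same period as $P$.
\begin{enumerate}
\item[(E1)] The \emph{window chain} $X^{(k)}_t=(X_{t-k},\dots,X_t)$, or Hudson expansion \cite{KS,WW}. Edge functions of $X$ are state functions of $X^{(1)}$.
\item[(E2)] A \emph{driven extension} $(X_t,Z_t)$, with transition probabilities $P(x,x')\Lambda_{x,x'}(z,z')$, where the $\Lambda_{x,x'}$ are positive stochastic matrices on a finite set $\calZ$. When they all equal $R$, this is the product $P\otimes R$.
\end{enumerate}

For $N\ge3$ and complex $m$ with $|m|<\cos(\pi/N)$, we fix a positive distribution $q(\cdot\mid m)$ on $\U_N$ that has mean $m$ and is continuous in $m$. To construct it, write $m=\alpha\omega+\beta\omega'$ with adjacent roots $\omega,\omega'$ and $\alpha,\beta\ge0$. Give these roots masses $\alpha$ and $\beta$, and spread the remaining mass $1-\alpha-\beta>0$ uniformly. The random walk $R_\lambda(z,z')=q(z'/z\mid\lambda)$ is positive and doubly stochastic, and
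\begin{equation}\label{eq:R}
\sum_{z'}R_\lambda(z,z')z'=\lambda z,\qquad \sum_z\bar z\,R_\lambda(z,z')=\lambda\overline{z'} .
\end{equation}

\section{Invariant tensor fields}\label{sec:tensors}

\subsection{Tree tensors}

Let $\tau$ be a finite rooted tree in which each label $i\in[n]$ is placed on an edge, with parent vertex $i^-$ and child vertex $i^+$. Several labels may share an edge. Run the chain on $\tau$: the root has law $\pi$, and the children of a vertex in state $x$ are drawn independently from $P(x,\cdot)$. Put
\[
M_\tau(u_1,\dots,u_n)=\E\prod_{i=1}^nu_i(X_{i^-},X_{i^+}).
\]
The restriction of $M_\tau$ to scores is a \emph{tree tensor}. A lumping maps the tree-indexed chain of $P'$ to that of $P$, so tree tensors are invariant.

\begin{theorem}\label{thm:tree}
An $n$-tensor field is invariant if and only if it is the limit of a sequence of linear combinations of tree tensors, with constant coefficients, that converges locally uniformly on every $\calW(\calX,\calD)$.
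\end{theorem}

The proof is an induction on $n$, which requires arguments that are not scores. Fix $d\ge1$, and let $\Cd$ be the class of chains of period $d$ equipped with a phase. Within $\Cd$, lumpings are required to respect the phase.

\begin{definition}
A \emph{natural $n$-form} on $\Cd$ assigns to each chain in $\Cd$ an $n$-linear form $B$ on its edge functions. It is required to be continuous in $P$ for a fixed graph and phase, and to keep its values on passing to an extension in $\Cd$.
\end{definition}

We may therefore evaluate $B$ on any extension where all its arguments are defined. In the next four lemmas, $B$ is a natural $n$-form with $n\ge1$, and $u_2,\dots,u_n$ are edge functions of a chain $X$ in $\Cd$. The first slot plays no special role. The first two lemmas remove randomness that the other arguments do not see.

\begin{lemma}[Averaging]\label{lem:avg}
Let $(X,Z)$ be a driven extension, and let $\nu_x$ be distributions on $\calZ$ with $\nu_x\Lambda_{x,x'}=\nu_{x'}$ for all edges $(x,x')$. For a state function $a$ of $(X,Z)$, put $a^\nu(x)=\sum_z\nu_x(z)a(x,z)$. Then $B(a,u_2,\dots,u_n)=B(a^\nu,u_2,\dots,u_n)$.
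\end{lemma}
\begin{proof}See Section~\ref{pf:avg}.\end{proof}

\begin{lemma}[Linear noise]\label{lem:noise}
Let $Y$ be an extension of $X$ in $\Cd$, and let $|\lambda|<1$. If a complex state function $\xi$ of $Y$ satisfies $\E[\xi(Y_1)\mid Y_0,X_1]=\lambda\xi(Y_0)$, then $B(\xi,u_2,\dots,u_n)=0$.
\end{lemma}
\begin{proof}See Section~\ref{pf:noise}.\end{proof}

The third lemma reduces arbitrary arguments to scores. Define
\[
B^{[k]}(u,u_2,\dots,u_n)=B(u[1-k],u_2,\dots,u_n),
\]
evaluated on $X^{(k)}$. A lumping induces a lumping of window chains, so $B^{[k]}$ is natural.

\begin{lemma}[Delay expansion]\label{lem:delay}
We have
\[
B(u,u_2,\dots,u_n)=B(\Pi u,u_2,\dots,u_n)+\sum_{k\ge0}B^{[k]}(\sD\sP^ku,u_2,\dots,u_n),
\]
and the series of forms converges locally uniformly in $P$.
\end{lemma}
\begin{proof}See Section~\ref{pf:delay}.\end{proof}

The fourth lemma lowers the degree when all arguments are scores. Let $(J_t)$ be iid, uniform on $[n]$ and independent of $X$. For each nonempty $I\subset[n]$, fix a function $\chi_I$ on $[n]$ that maps $I$ bijectively onto $\U_{|I|}$ and vanishes off $I$. For a partition $\Sigma$ of $[n]$, set
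\begin{equation}\label{eq:S}
S_\Sigma\big((u_I)_{I\in\Sigma}\big)=\frac{B(a_1,\dots,a_n)}{\prod_{I\in\Sigma}|I|},\qquad
a_i=\begin{cases}u_I\,\chi_I(J_1),&i=\min I,\\ \chi_I(J_1),&i\in I\setminus\{\min I\}.\end{cases}
\end{equation}

\begin{lemma}[Merging]\label{lem:merge}
Each $S_\Sigma$ is a real natural $|\Sigma|$-form. For all scores $f_1,\dots,f_n$,
\[
B(f_1,\dots,f_n)=\sum_{\Sigma:\,|\Sigma|<n}n^{|\Sigma|}\,S_\Sigma\Big(\big(\textstyle\prod_{i\in I}f_i\big)_{I\in\Sigma}\Big).
\]
\end{lemma}
\begin{proof}See Section~\ref{pf:merge}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Continuity and invariance pass to locally uniform limits, which gives one direction. For the other, fix $d$. Let $M_{\tau,j}$ be defined like $M_\tau$, with the indicator that the root has phase $j$ inserted in the expectation. Let $\calA$ be the set of natural forms on $\Cd$ that can be approximated by linear combinations of the $M_{\tau,j}$, uniformly on any finite collection of compact sets.

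\emph{Step 1: stability of $\calA$.} In each degree, $\calA$ is a vector space closed under locally uniform limits. It is stable under replacing an argument $u$ by any of $uu'$, $\sP u$ and $\sD u$. Indeed, a product puts two labels on one edge. The functions $\sP u(X_1)$ and $\sP u(X_0)$ are obtained by moving the label to a new edge, attached respectively at the child or parent vertex of the old one.

The set $\calA$ is also stable under products of forms in separate arguments. Given $\tau,\tau'$ and $0\le j,j'<d$, join a new root to their roots by paths of lengths $dN+j$ and $dN+j'$, and call the result $\tau_N$. By \eqref{eq:decay}, $M_{\tau_N,0}\to d\,M_{\tau,j}M_{\tau',j'}$ locally uniformly.

\emph{Step 2: every natural form lies in $\calA$.} We induct on $n$. A natural $0$-form is constant, since every chain in $\Cd$ lumps onto the $d$-cycle. Constants lie in $\calA$, by taking a tree with one vertex. For $n\ge1$, we prove by downward induction on $i$ that
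\[
B(\sD u_1,\dots,\sD u_i,u_{i+1},\dots,u_n)\in\calA\quad\text{for every natural $n$-form }B.
\]
For $i=n$, this follows from Lemma~\ref{lem:merge}, the hypothesis on lower degrees, and Step~1. To pass from $i$ to $i-1$, apply Lemma~\ref{lem:delay} in slot $i$. Each term of the series lies in $\calA$, by the case $i$ for $B^{[k]}$ and stability under $\sP$. The remaining term is
\[
\sum_j\E\big[u_i[1]\mid c(X_1)=j\big]\;B(\sD u_1,\dots,\sD u_{i-1},\one_{c=j},u_{i+1},\dots,u_n).
\]
The first factor is $d\,M_{\tau,j-1}(u_i)$ for a one-edge tree, and the second is a natural $(n-1)$-form. This term therefore lies in $\calA$ too. The case $i=0$ is the claim.

\emph{Step 3: removing the phase.} Let $T$ be invariant. Consider finitely many compact sets of chains, and let $d$ be a common multiple of their periods. A chain of period $\ell\mid d$ with phase $c$ has an extension in $\Cd$ on the set
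\[
\{(x,j)\in\calX\times\Z/d\Z:\ j\equiv c(x)\bmod\ell\},
\]
in which $j$ increases by one at each step. By Step~2, the natural form $T(\sD u_1,\dots,\sD u_n)$ is uniformly close to a combination of the $M_{\tau,j}$ on these extensions, simultaneously for all $d$ shifts of their phase. Averaging over the shifts leaves $T$ unchanged and replaces $M_{\tau,j}$ by $M_\tau/d$. By invariance, the approximation descends to the given compact sets. There are countably many graphs up to relabelling, and each manifold is exhausted by a sequence of compact sets, so a diagonal choice gives the required sequence.
\end{proof}

\subsection{Degrees one, two and three}

Let $\calH$ be the space of power series with real coefficients that converge in the open unit disc. For $\phi=\sum_kb_k\lambda^k\in\calH$, the series \eqref{eq:L} equals
\begin{equation}\label{eq:L2}
L_\phi(f;g,h)=\sum_{k\ge0}b_k\,\E\big[f\cdot\sP^{k+1}(1-\Pi)(gh)\big].
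\end{equation}
It converges locally uniformly by \eqref{eq:decay}. It is also smooth in $P$, being given by the holomorphic functional calculus of the matrix $\sP(1-\Pi)$, whose spectral radius is less than one.

\begin{theorem}\label{thm:low}
\begin{enumerate}
\item[(i)] The only invariant $1$-tensor field is zero.
\item[(ii)] The invariant $2$-tensor fields are the constant multiples of $\fg$.
\item[(iii)] The invariant $3$-tensor fields are exactly
\begin{equation}\label{eq:K}
K(f,g,h)=a\,\E[fgh]+L_{\phi_1}(f;g,h)+L_{\phi_2}(g;h,f)+L_{\phi_3}(h;f,g),
\end{equation}
with $a\in\R$ and $\phi_1,\phi_2,\phi_3\in\calH$. The parameters are uniquely determined by $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that an edge of $\tau$ carries exactly one label, and that no labelled edge lies below it. Integrating out its child vertex shows that $M_\tau$ vanishes on scores. Hence all tree tensors of degree one vanish, and the only nonzero one of degree two is $\fg$. Theorem~\ref{thm:tree} gives (i) and (ii).

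In degree three, a nonzero tree tensor has either three labels on one edge, or two labels on one edge and the third on an ancestor edge. The combinations of tree tensors are thus the tensors \eqref{eq:K} with polynomial $\phi_i$. By truncating the series, every tensor \eqref{eq:K} is invariant.

We next read off the parameters from \eqref{eq:K}. On a memoryless chain, a centred state function $f$ gives $K(f,f,f)=a\,\E f^3$. Now take the walk $(z_t)$ with matrix $R_\lambda$, together with independent iid fair signs $(s_t)$, and the scores
\[
f=\overline{z_1-\lambda z_0},\qquad g=z_0s_1,\qquad h=s_1 .
\]
We have $\E[fgh]=0$, and the terms in $\phi_2$ and $\phi_3$ vanish because they contain an unpaired sign. By \eqref{eq:R}, $\E[f[1]\,z_{k+1}]=(1-|\lambda|^2)\lambda^k$. Therefore
\[
K(f,g,h)=(1-|\lambda|^2)\,\phi_1(\lambda).
\]
Permuting the arguments gives $\phi_2$ and $\phi_3$, which proves uniqueness.

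Finally, let $K$ be invariant, and approximate it as in Theorem~\ref{thm:tree}. The chain $R_\lambda$ depends continuously on $\lambda$ for $|\lambda|<\cos(\pi/N)$, and $N$ is arbitrary. The two tests therefore show that the coefficients $a$ converge, and that the polynomials converge locally uniformly in the unit disc to elements of $\calH$. Cauchy's estimates on a circle of radius larger than $\varrho$, together with \eqref{eq:decay}, allow us to pass to the limit in \eqref{eq:L2}.
\end{proof}

We deduce a form of \cite[Theorem~4.1]{WW} that assumes no linearity and involves only stochastic matrices.

\begin{corollary}\label{cor:inverse}
Let $E\colon\calW(\calX,\calD)\to\calW(\calY,\calE)$ be a $C^1$ map such that $\kappa$ lumps $EP$ onto $P$ for every $P$. Fix any invariant Riemannian metric. Then $E$ is isometric if and only if it is a Markov embedding.
\end{corollary}

\begin{proof}
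By Theorem~\ref{thm:low}, we may take the metric to be $\fg$. Write $EP(y,y')=P(\kappa(y),\kappa(y'))\Lambda_P(y,y')$. A curve with score $f$ is mapped to a curve with score $f+\eta$, where $\eta=\frac d{dt}\log\Lambda_{P_t}$. Differentiating the normalization of $\Lambda_P$ gives $\E[\eta\mid Y_0,X_1]=0$, so $\E(f+\eta)^2=\E f^2+\E\eta^2$. Hence $E$ is isometric exactly when $\Lambda_P$ is constant in $P$.
\end{proof}

\begin{example}[Full support is not enough]\label{ex:full}
On matrices with full support, consider
\[
\fg'(f,g)=\sum_{x,x'}\pi(x)\pi(x')f(x,x')g(x,x').
\]
Lumping pushes $\pi$ forward, so this Riemannian metric is preserved by every Markov embedding between complete graphs. Take the symmetric two-state chain that changes state with probability $p$, and a nonzero score $f$ supported on one row. Then $\fg'(f,f)/\fg(f,f)=(p^2+(1-p)^2)/(2p(1-p))$, which is not constant.
\end{example}

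\begin{remark}
Periodic graphs, on the other hand, can be dispensed with: if only aperiodic graphs are admitted, our proofs apply with $d=1$. In degree four and above, Theorem~\ref{thm:tree} describes the invariant tensors as a closure, and we do not give a unique parametrization like \eqref{eq:K}.
\end{remark}

\subsection{Time reversal}

The time reversal $P^*(x,x')=Q(x',x)/\pi(x)$ defines a diffeomorphism from $\calW(\calX,\calD)$ to $\calW(\calX,\calD\trn)$. Put $u\trn(x,x')=u(x',x)$. The differential of time reversal sends $f$ to the score congruent to $f\trn$ modulo $\calN$.

For $r\ge2$, the \emph{cumulant rate} of order $r$ is
\[
\fc_r(u_1,\dots,u_r)=\partial_{\theta_1}\cdots\partial_{\theta_r}\log\rho\Big(P\circ\exp\sum_i\theta_iu_i\Big)\Big|_{\theta=0},
\]
where $\rho$ is the Perron--Frobenius root, and the product and exponential are entrywise. This root is unchanged by passing to an extension, by transposition and by diagonal similarity. Hence $\fc_r$ vanishes when an argument lies in $\calN$, and it is invariant under Markov embeddings and time reversal. On state functions of a memoryless chain, it is the ordinary joint cumulant.

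\begin{theorem}\label{thm:rev}
An $n$-tensor field is invariant under both Markov embeddings and time reversal if and only if it has the form
\[
\sum_\Sigma a_\Sigma\prod_{I\in\Sigma}\fc_{|I|}\big((f_i)_{i\in I}\big),
\]
where the $a_\Sigma$ are constants and $\Sigma$ ranges over the partitions of $[n]$ with no singleton block.
\end{theorem}
\begin{proof}See Section~\ref{pf:rev}.\end{proof}

\section{Invariant affine connections}\label{sec:conn}

Every connection can be written uniquely as
\begin{equation}\label{eq:nabla}
\fg(\nabla_UV,W)=\fg(\nabla^{(0)}_UV,W)-\tfrac12K(U,V,W)
\end{equation}
for a $3$-tensor field $K$. The $\alpha$-connection corresponds to $K=\alpha C$, where $C=\Gamma^{(m)}-\Gamma^{(e)}$.

\begin{theorem}\label{thm:conn}
\begin{enumerate}
\item[(i)] The invariant connections are exactly those given by \eqref{eq:nabla} with $K$ as in \eqref{eq:K}.
\item[(ii)] Such a connection and its dual are both torsion-free if and only if $\phi_1=\phi_2=\phi_3$.
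\item[(iii)] The tensor $C$ has parameters $a=1$ and $\phi_1=\phi_2=\phi_3=1/(1-\lambda)$.
\item[(iv)] The invariant connections that are preserved by time reversal are exactly the $\alpha$-connections.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\nabla^{(0)}$ is invariant, (i) follows from Theorem~\ref{thm:low}. The dual connection corresponds to $-K(U,W,V)$. Both connections are therefore torsion-free exactly when $K$ is symmetric, and (ii) follows from uniqueness of the parameters.

For (iii), write $f_i=\partial_i\log P$ and $L=L_{1/(1-\lambda)}$. For a fixed edge function $u$,
\begin{equation}\label{eq:dQ}
\sum_\calD u\,\partial_kQ=\E[f_ku]+\sum_{j\ge1}\E[f_k\cdot\sP^ju].
\end{equation}
Indeed, the left side is $\E[f_ku]+(\partial_k\pi)(\sP u)$. The state function $v=\sum_{j\ge1}\sP^j(u-\Pi u)$ solves $(I-P)v=\sP u-\sP\Pi u$, and $\partial_k\pi$ annihilates functions of the phase. Since $\partial_k\pi\,(I-P)=\pi\,\partial_kP$, we get $(\partial_k\pi)(\sP u)=\E[f_kv]$, as required.

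Differentiating $\sP f_j=0$ gives $\sP(\partial_if_j)=-\sP(f_if_j)$. So \eqref{eq:dQ} yields
\begin{align*}
\Gamma^{(e)}_{ij,k}&=\E[f_k\,\partial_if_j]-L(f_k;f_i,f_j),\\
\partial_k\fg_{ij}&=\E[f_j\,\partial_kf_i]+\E[f_i\,\partial_kf_j]+\E[f_if_jf_k]+L(f_k;f_i,f_j).
\end{align*}
By duality, $C_{kji}=\partial_k\fg_{ij}-\Gamma^{(e)}_{ki,j}-\Gamma^{(e)}_{kj,i}$, and (iii) follows.

Time reversal preserves $\fg=\fc_2$, and it is linear both in $Q$ and in $\log P$ modulo $\calN$. It therefore preserves $\nabla^{(0)}$ and $C$. By Theorem~\ref{thm:rev}, the $3$-tensors with both invariances form a space of dimension at most one. This space contains $C\ne0$, which proves (iv).
\end{proof}

Thus there is an infinite-dimensional family of invariant dual pairs of torsion-free connections. Only one pair is flat.

\begin{theorem}\label{thm:flat}
If an invariant connection and its dual with respect to an invariant Riemannian metric are both flat, then they are $\nabla^{(e)}$ and $\nabla^{(m)}$, in one order or the other.
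\end{theorem}
\begin{proof}See Section~\ref{pf:flat}.\end{proof}

\section{Proofs}\label{sec:proofs}

In Sections~\ref{pf:avg}--\ref{pf:delay}, we abbreviate $w(\cdot)=B(\cdot,u_2,\dots,u_n)$.

\subsection{Proof of Lemma~\ref{lem:avg}}\label{pf:avg}

The $\nu_x$ are positive because the $\Lambda_{x,x'}$ are. Suppose first that they are rational, with common denominator $N$. Choose maps $z_x\colon[N]\to\calZ$ that take each value $z$ exactly $N\nu_x(z)$ times, and put
\[
\Lambda'_{x,x'}(i,i')=\frac{\Lambda_{x,x'}(z_x(i),z_{x'}(i'))}{N\nu_{x'}(z_{x'}(i'))}.
\]
The rows of this positive matrix sum to one. So do its columns, because $\nu_x\Lambda_{x,x'}=\nu_{x'}$. By the Birkhoff--von Neumann theorem, there is a distribution $\mu_{x,x'}$ on the permutations of $[N]$ with
\[
\Lambda'_{x,x'}(i,i')=\mu_{x,x'}\{\sigma:\sigma(i)=i'\}.
\]
It can be chosen positive, by first subtracting a small constant matrix from $\Lambda'_{x,x'}$.

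Consider the driven extension on pairs $(x,\gamma)$, with $\gamma$ a permutation, that moves to $(x',\sigma\gamma)$ with probability $P(x,x')\mu_{x,x'}(\sigma)$. For each $i\in[N]$, the map $(x,\gamma)\mapsto(x,z_x(\gamma(i)))$ lumps it onto $(X,Z)$ and leaves $u_2,\dots,u_n$ unchanged. Hence
\[
w(a)=w(a_i),\qquad\text{where }a_i(x,\gamma)=a\big(x,z_x(\gamma(i))\big).
\]
Since $N^{-1}\sum_ia_i=a^\nu$, linearity gives $w(a)=w(a^\nu)$.

In general, choose rational distributions $\tilde\nu_x$ tending to $\nu_x$, and put
\[
\tilde\Lambda_{x,x'}(z,z')=\Lambda_{x,x'}(z,z')+\tilde\nu_{x'}(z')-(\tilde\nu_x\Lambda_{x,x'})(z').
\]
These matrices have unit row sums, satisfy $\tilde\nu_x\tilde\Lambda_{x,x'}=\tilde\nu_{x'}$, and tend to $\Lambda_{x,x'}$. They are eventually positive, so the graph of the extension is unchanged. The continuity of $B$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:noise}}\label{pf:noise}

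Choose $N\ge3$ with $|\lambda|<\cos(\pi/N)$. For small $\delta>0$, define a driven extension $(Y,Z)$ of $Y$, with $\calZ=\U_N$, and distributions $\nu_y$ by
\begin{align*}
\Lambda_{y,y'}(z,z')&=R_\lambda(z,z')+\delta\operatorname{Re}\big[(\xi(y')-\lambda\xi(y))\,\overline{z'}\big],\\
\nu_y(z)&=1/N+\delta\operatorname{Re}\big[\xi(y)\bar z\big].
\end{align*}
By \eqref{eq:R}, $\nu_y\Lambda_{y,y'}=\nu_{y'}$. Moreover, $\sum_z\nu_y(z)z=\delta N\xi(y)/2$. Lemma~\ref{lem:avg}, with base chain $Y$, gives
\[
w(Z_1)=\tfrac12\delta N\,w(\xi).
\]
By the hypothesis on $\xi$, the perturbation of $R_\lambda$ has conditional mean zero given $(Y_0,X_1)$. Hence $(Y,Z)\mapsto(X,Z)$ is a lumping onto $P\otimes R_\lambda$. On that chain, multiplying $Z$ by $e^{2\pi i/N}$ is an automorphism that fixes $X$. Therefore $w(Z_1)=0$. \qed

\subsection{Proof of Lemma~\ref{lem:delay}}\label{pf:delay}

Iterating $u[1]=(\sD u)[1]+(\sP u)[0]$, and using $(\sP^m\Pi u)[1-m]=(\Pi u)[1]$, we obtain
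\[
u[1]=(\Pi u)[1]+\sum_{k<m}(\sD\sP^ku)[1-k]+\big(\sP^m(u-\Pi u)\big)[1-m].
\]
In view of \eqref{eq:decay}, it suffices to prove that for every $r<1$,
\begin{equation}\label{eq:growth}
\sup_{k\ge0}\,r^k\|B^{[k]}\|\quad\text{is locally bounded in }P.
\end{equation}
Fix an edge function $v$. We show that the numbers $w(v[1-k])$ are the Taylor coefficients of a holomorphic function on the unit disc.

\emph{Step 1: filters.} For $|\lambda|<1$, call a complex state function $F$ of an extension $Y$ of $X$ in $\Cd$ a \emph{$\lambda$-filter of $v$} if
\[
\E[F(Y_1)\mid Y_0,X_1]=\lambda F(Y_0)+v[1].
\]
To construct one for $|\lambda|\le r$, choose $N\ge3$ and $\delta>0$ with $r+\delta\|v\|<\cos(\pi/N)$. Form the driven extension in which $\zeta_t$ is drawn from $q(\cdot\mid\lambda\zeta_{t-1}+\delta v[t])$. Then $\zeta/\delta$ is a filter, which we call \emph{standard}. Its graph is fixed, and its transition matrix is continuous in $(P,\lambda)$.

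Given any $\lambda$-filter $F$ on $Y$, adjoin $\zeta$ to $Y$ by the same rule. The chain $(Y,\zeta)$ lumps onto both $Y$ and $(X,\zeta)$, and $F-\zeta/\delta$ satisfies the hypothesis of Lemma~\ref{lem:noise}. Hence
\[
G(\lambda)=w(F)
\]
does not depend on the filter. The standard filters show that $G$ is jointly continuous in $(P,\lambda)$.

\emph{Step 2: holomorphy.} Fix a $\lambda$-filter $F$ on $Y$. With $Y$ as base chain, let $F_\mu$ be a standard $\mu$-filter of the edge function $F(Y_0)$, for $\mu$ near $\lambda$. Then $F+(\mu-\lambda)F_\mu$ is a $\mu$-filter of $v$, because
\[
\lambda F+v[1]+(\mu-\lambda)(\mu F_\mu+F)=\mu\big(F+(\mu-\lambda)F_\mu\big)+v[1],
\]
where $F$ and $F_\mu$ are evaluated at time zero. Thus $G(\mu)-G(\lambda)=(\mu-\lambda)\,w(F_\mu)$. The last factor is continuous in $\mu$, so $G$ is complex differentiable at $\lambda$.

\emph{Step 3: Taylor coefficients.} Let $G_k$ be the function $G$ associated with the base chain $X^{(k)}$ and the edge function $v[1-k]$. On $X^{(k+1)}$, the latter is a state function $V$, whose value at time zero is $v[-k]$. If $F$ is a $\lambda$-filter of $v[-k]$, then $V+\lambda F$ is a $\lambda$-filter of $v[1-k]$. Therefore
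\[
G_k(\lambda)=w(v[1-k])+\lambda\,G_{k+1}(\lambda).
\]
All the $G_k$ are holomorphic, so the $k$th Taylor coefficient of $G=G_0$ is $w(v[1-k])$. Cauchy's estimate gives $r^k|w(v[1-k])|\le\max_{|\lambda|=r}|G(\lambda)|$, and the right side is locally bounded in $P$. Letting $v,u_2,\dots,u_n$ range over a basis proves \eqref{eq:growth}. \qed

\subsection{Proof of Lemma~\ref{lem:merge}}\label{pf:merge}

\emph{Step 1: a representation by partitions.} We claim that, for each $P$, there are real multilinear forms $\tilde S_\Sigma$ on edge functions such that
\begin{equation}\label{eq:rep}
B(a_1,\dots,a_n)=\sum_\Sigma\tilde S_\Sigma\Big(\Big(\sum_{j\in[n]}\prod_{i\in I}a_i(\cdot,j)\Big)_{I\in\Sigma}\Big)
\end{equation}
for all functions $a_i$ on $\calD\times[n]$, regarded as the variables $a_i((X_0,X_1),J_1)$.

For any family $(\sigma_e)_{e\in\calD}$ of permutations of $[n]$, the map $(e,j)\mapsto(e,\sigma_e(j))$ is an automorphism of $(X^{(1)},J)$. Consequently, $B(\one_{(e_1,j_1)},\dots,\one_{(e_n,j_n)})$ depends only on $\mathbf e=(e_1,\dots,e_n)$ and on the partition $\Theta$ that records which pairs $(e_i,j_i)$ coincide. Call this number $t_\Theta(\mathbf e)$. It is defined whenever $\mathbf e$ is constant on the blocks of $\Theta$.

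By M\"obius inversion, there are numbers $s_\Sigma(\mathbf e)$, defined for $\mathbf e$ constant on the blocks of $\Sigma$, such that $t_\Theta(\mathbf e)$ is the sum of $s_\Sigma(\mathbf e)$ over the refinements $\Sigma$ of $\Theta$. Let $\tilde S_\Sigma$ be the multilinear form with these coefficients. Then \eqref{eq:rep} holds for indicators, and hence in general.

Now substitute the functions of \eqref{eq:S} into \eqref{eq:rep}. The sum $\sum_j\prod_{i\in I'}a_i(\cdot,j)$ vanishes if $I'$ meets two blocks of $\Sigma$, since the supports are disjoint. It vanishes if $I'$ is a nonempty proper subset of a block, by summation over roots of unity. For a block $I'=I$, it equals $|I|u_I$. Thus $\tilde S_\Sigma=S_\Sigma$. In particular, $S_\Sigma$ is real, and it is natural by \eqref{eq:S}.

Taking $a_i=f_i$ in \eqref{eq:rep} gives the formula of the lemma, with one additional term for the partition into singletons. It remains to prove that this term vanishes, that is,
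\begin{equation}\label{eq:coin}
B(f_1\one_{J_1=1},\dots,f_n\one_{J_1=n})=0.
\end{equation}

\emph{Step 2: replacing scores by fair coins.} After passing to $X^{(1)}$ and rescaling, we may assume that the $f_i$ are state functions with $\sP f_i=0$ and $\|f_i\|<1$. Adjoin signs $s^1_t,\dots,s^n_t$ that are conditionally independent given $(X,J)$, with $s^i_t$ of conditional mean $f_i(X_t)$.

Apply Lemma~\ref{lem:avg} in each slot $i$ in turn, taking as base the chain of all coordinates other than $s^i$. This turns the left side of \eqref{eq:coin} into
\[
B(s\,\one_{J_1=1},\dots,s\,\one_{J_1=n}),\qquad s=s_1^{J_1}.
\]
Given the whole state at time zero, the pair $(J_1,s)$ takes the value $(j,\varepsilon)$ with probability
\[
\frac{1+\varepsilon\,\sP f_j(X_0)}{2n}=\frac1{2n}.
\]
Hence $(c(X_t),J_t,s_t^{J_t})$ is a lumping onto the product of the $d$-cycle with the uniform memoryless chain on $[n]\times\{\pm1\}$. On this product, changing the sign when $J=1$ is an automorphism. It negates the first argument and fixes the others, which proves \eqref{eq:coin}. \qed

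\subsection{Proof of Theorem~\ref{thm:rev}}\label{pf:rev}

We have seen that the displayed tensors have both invariances. For the converse, consider real or complex forms $B$ on the edge functions of all chains, continuous in $P$ and unchanged under extension. Call $B$ \emph{two-sided} if
\begin{enumerate}
\item[(R)] $B_{P^*}(u_1\trn,\dots,u_n\trn)=B_P(u_1,\dots,u_n)$;
\item[(C)] $B$ vanishes whenever an argument is a coboundary.
\end{enumerate}
A tensor $T$ with both invariances becomes a two-sided form when we declare it zero on $\calN$.

On centred state functions of memoryless chains, each tree tensor is a product of moments, indexed by a partition of $[n]$. Such products span a finite-dimensional space, which is also spanned by the products of cumulants with no singleton block. By Theorem~\ref{thm:tree}, we can therefore subtract from $T$ a tensor of the stated form so that the difference vanishes on these functions. The difference also vanishes when an argument is constant. It remains to prove the following.

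\medskip\noindent\textbf{Claim.} \emph{A two-sided $n$-form that vanishes on state functions of memoryless chains is zero.}\medskip

We induct on $n$. For $n=0$ the form is constant, hence zero. For $n\ge1$, setting one argument equal to $1$ gives a form to which the induction hypothesis applies. By (C), it is then enough to treat scores. By Lemma~\ref{lem:merge}, it suffices to show that $S_\Sigma=0$ whenever $\Sigma$ has a block $I$ of size $r\ge2$. To simplify notation, take $I=[r]$.

Let $(W_t)$ be iid, uniform on $\U_r$ and independent of $X$. Define a form of degree $n-r+1<n$ by
\[
B'(u,u_{r+1},\dots,u_n)=B(uW_1,\underbrace{W_1,\dots,W_1}_{r-1},u_{r+1},\dots,u_n).
\]
It is continuous, unchanged under extension, and zero on state functions of memoryless chains. We show that it is two-sided.

For any edge functions $v_1,\dots,v_n$ of $X$, we have
\begin{equation}\label{eq:shift}
B(v_1W_0,\dots,v_rW_0,v_{r+1},\dots,v_n)=B(v_1W_1,\dots,v_rW_1,v_{r+1},\dots,v_n).
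\end{equation}
To see this, consider $Y_t=(X_t,W_{t-1},W_t)$. The map $Y_t\mapsto(X_t,W_t)$ is a lumping onto the product chain, so the left side can be evaluated on $Y$. The map $Y_t\mapsto(X_t,W_{t-1})$ is a lumping of the time reversal of $Y$ onto the time reversal of the product chain. By (R), this map also preserves the values of $B$. It pulls the arguments on the right back to those on the left, which proves \eqref{eq:shift}.

Transposition exchanges $W_1$ and $W_0$, so (R) for $B'$ follows from (R) for $B$ and \eqref{eq:shift}. Property (C) is inherited in all slots of $B'$ but the first. For the first, let $v$ be a state function. Using (C) in $r$ slots and then \eqref{eq:shift}, we get
\begin{align*}
B(v(X_1)W_1,W_1,\dots,W_1,\dots)&=B(v(X_0)W_0,W_0,\dots,W_0,\dots)\\
&=B(v(X_0)W_1,W_1,\dots,W_1,\dots).
\end{align*}
Thus $B'$ is two-sided, and $B'=0$ by induction.

Finally, consider the chain $(X,J,W)$, with $J$ and $W$ independent. Replacing $J_t$ by $\chi_I^{-1}(W_t)$ when $J_t\in I$, and then forgetting $W$, is a lumping onto $(X,J)$. With $\beta=\one_{J_1\in I}$, formula \eqref{eq:S} shows that $S_\Sigma$ is a constant multiple of
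\[
B(u_I\beta W_1,\beta W_1,\dots,\beta W_1,a_{r+1},\dots,a_n),
\]
where $a_{r+1},\dots,a_n$ do not involve $W$. This equals $B'(u_I\beta,a_{r+1},\dots,a_n)=0$. Indeed, expand $W_1=\beta W_1+(1-\beta)W_1$ in slots $2,\dots,r$ of the latter expression. The automorphism that multiplies $W$ by $e^{2\pi i/r}$ when $J\notin I$ multiplies a term with $k$ factors $1-\beta$ by $e^{2\pi ik/r}$. The terms with $1\le k\le r-1$ therefore vanish. \qed

\subsection{Proof of Theorem~\ref{thm:flat}}\label{pf:flat}

By Theorems~\ref{thm:low} and~\ref{thm:conn}, we may take the metric to be $\fg$, and the connection is given by a symmetric tensor $K$ with parameters $a$ and $\phi=\sum_kb_k\lambda^k$. Define the score $K_fg$ by $\fg(K_fg,h)=K(f,g,h)$.

The curvature tensors of $\nabla^{(0)}\pm\frac12K$ have average $R^{(0)}(f,h)+\frac14[K_f,K_h]$, where $R^{(0)}$ is the Levi-Civita curvature. This average vanishes both for $K$ and for $C$. Consequently,
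\[
\Omega(f,g,h,l)=\fg(K_fg,K_hl)-\fg(K_fl,K_hg)
\]
takes the same values for $K$ as for $C$, whose parameters are $a=1$ and $b_k=1$ for all $k$. From \eqref{eq:L} and the Markov property,
\[
K_fg=a\,\sD(fg)+\sum_{k\ge0}b_k\,\sD\sP^{k+1}(fg)+\psi_f\,g+\psi_g\,f,\qquad
\psi_f=\sum_{k\ge0}b_k\,\E\big[f[-k]\mid X_0\big].
\]
We evaluate $\Omega$ on two chains.

\emph{First chain.} Take the walk $(z_t)$ with matrix $R_\lambda$ and independent iid fair signs $(s_t)$. Let $f=z_1-\lambda z_0$ and $g=s_1$. Since $\E[z_{-k}\mid z_0]=\bar\lambda^kz_0$, we have
\[
\psi_f=(1-|\lambda|^2)\phi(\bar\lambda)z_0,\qquad\psi_g=b_0s_0 .
\]
Hence
\[
K_fg=afs_1+(1-|\lambda|^2)\phi(\bar\lambda)z_0s_1+b_0s_0f,\qquad K_gg=2b_0s_0s_1 .
\]
The three terms of $K_fg$ are orthogonal, and $\E|f|^2=1-|\lambda|^2$. Also, $K_f\bar f$ does not involve the signs, so it is orthogonal to $K_gg$. It follows that
\[
\Omega(f,g,g,\bar f)=(1-|\lambda|^2)\big(a^2+b_0^2+(1-|\lambda|^2)|\phi(\lambda)|^2\big).
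\]
Comparing with $C$, we find that throughout the unit disc,
\[
|\phi(\lambda)|^2-\frac1{|1-\lambda|^2}=\frac{2-a^2-b_0^2}{1-|\lambda|^2}.
\]
The coefficient of $\lambda^j\bar\lambda^k$ gives $b_jb_k=1$ for all $j\ne k$. The $b_k$ are therefore all equal to $1$, or all equal to $-1$.

\emph{Second chain.} Take three independent iid sequences of fair signs $p,r,s$, with state $(p_t,r_t,s_t)$, and the scores
\[
f=s_1,\qquad g=s_1p_1,\qquad h=r_1,\qquad l=p_0r_1 .
\]
Here $\psi_f=b_0s_0$, $\psi_g=b_0s_0p_0$, $\psi_h=b_0r_0$ and $\psi_l=0$. Thus
\begin{align*}
K_fg&=a\,p_1+b_0(s_0s_1p_1+s_0p_0s_1),& K_hl&=b_0(p_1+r_0p_0r_1),\\
K_fl&=a\,s_1p_0r_1+b_0\,s_0p_0r_1,& K_hg&=a\,r_1s_1p_1+b_0(r_0s_1p_1+s_0p_0r_1).
\end{align*}
Distinct monomials are orthonormal, so $\Omega(f,g,h,l)=ab_0-b_0^2$. This vanishes for $C$, whence $a=b_0$.

We conclude that $K=\pm C$, so the connection is $\nabla^{(e)}$ or $\nabla^{(m)}$. \qed

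\end{document}
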